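\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tu}{\widetilde{\mathbf{u}}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\mcL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\title[Darcy-Boussinesq System in Layered Porous Media]
{A Short Proof of Well-posedness and Regularity for the Layered Darcy-Boussinesq System}
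\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao, Niu and Wang on global weak and
piecewise $H^2$ solutions of the Darcy-Boussinesq system in layered porous media.
One argument covers two and three dimensions. It uses neither elliptic $L^p$ theory
nor the continuation of a local solution, and it allows the porosity to vary from
layer to layer. We also show that two auxiliary clauses of the original statement
need correction.
\end{abstract}

\maketitle

%%%%% S1
\section{Introduction}

Buoyancy-driven flow through a porous medium is commonly described by the
Darcy-Boussinesq system \cite{NB}. For a homogeneous medium, global regular solutions
were studied by Fabrie \cite{Fa} and by Ly and Titi \cite{LT}, among others. The rock
formations used to store carbon dioxide are often stratified \cite{HN}. The
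coefficients of the system then jump across horizontal interfaces, and the solution
is in general not in $H^2$.

The basic theorem for layered media is due to Cao, Niu and Wang
\cite[Theorems 3.1, 4.1 and 5.1]{CNW}. For constant porosity, it says that $L^2$ data
give global weak solutions, unique in two dimensions, and that $H^1$ data give unique
global solutions in a piecewise $H^2$ space $W$, in two and three dimensions. Their
proof bounds the velocity $\bu$ by the concentration $\phi$ through
\begin{equation}\label{Lp}
 \|\bu\|_{L^p}\le C\|\phi\|_{L^p},\qquad 1<p<\infty,
\end{equation}
which comes from the $W^{1,p}$ theory of Dong and Li \cite{DL} for partially BMO
coefficients. The two dimensions are treated separately. In three dimensions a local
solution is constructed first, and a second estimate excludes blow-up. Singular limits
of the model have since been studied in \cite{DW,SW1,SW2,SWW}. In two dimensions, Sha
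and Wang \cite[Section 5]{SW1} obtain the $H^1$ bound from an elementary piecewise
$H^1$ estimate of the velocity in place of \eqref{Lp}. In three dimensions, Sha, Wang
and Wu \cite{SWW} lower the regularity required of the data, using \eqref{Lp} and
fractional powers of the diffusion operator. The porosity is constant in
\cite{SW1,SW2,SWW}.

Here we show that \eqref{Lp} is not needed in either dimension. Let $\mcL$ be the
diffusion operator. Difference quotients, the Sobolev imbedding and one integration by
parts give
\[
 \|\bu\cdot\na\phi\|_{L^2}^2\le
 C\,\|\phi\|_{L^6}\,\|\na\phi\|_{L^2}^2\,\|\mcL\phi\|_{L^2}.
\]
Transport and diffusion keep $\|\phi\|_{L^6}$ bounded. The Dirichlet energy $y$ of
$\phi$ therefore satisfies $y'\le Cy^2$. Since $\int_0^\infty y\,dt$ is finite by the
energy identity, $y$ is bounded for all time. A scalar cut-off lets us carry this out
in the same Galerkin scheme that produces the weak solutions.

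The ingredients have known sources. Tangential differentiation for laminates is
classical \cite{CKV}, and Lemma \ref{lem-ell} merges the estimate for $\mcL$ in
\cite[Lemma 2.2]{CNW} with the velocity estimate of \cite{SW1}. Lemma \ref{lem-key} is
the usual proof of a Gagliardo-Nirenberg inequality \cite{Ni}, applied to the flux. The
cut-off is modeled on that of Caraballo, Real and Kloeden \cite{CRK} for the
Navier-Stokes equations. An $L^6$ bound is also the key step in the work of Cao and
Titi on the primitive equations \cite{CT}, and $L^r$ bounds for $\phi$ are used together
with \eqref{Lp} in \cite{CNW,SWW}. The uniqueness argument is the standard one, as in
\cite{CNW}. Our contribution is the way the regularity estimate is closed.

Every assertion of the three theorems of \cite{CNW} is proved below, without the
assumption of constant porosity, except for two clauses that are false as written.
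First, the definition of weak solution there asks for $\pa_t\phi\in L^2(0,T;H^{-1})$.
For $L^2$ data in three dimensions the proof in \cite{CNW} gives the exponent $4/3$,
and so does ours. Second, the assertion $\pa_x\bu\in L^2(0,T;H^1(\Omega))$ must be read
layer by layer for the horizontal velocity. We disprove both literal statements, so
these changes cannot be avoided.

Section 2 sets up the problem and proves the two lemmas. Weak solutions are constructed
in section 3, and section 4 completes the proof with regularity and uniqueness.
Section 5, which the proof does not use, contains the counterexamples. Section 6
collects some final remarks.

%%%%% S2
\section{Formulation of the Problem}

\subsection{Physical model}
Let $d=2$ or $3$ and $\Omega=(\R/L\mathbb Z)^{d-1}\times(-H,0)$, so that all functions
are horizontally periodic. Points are written $(x,z)$, and $\pa_x$ stands for any
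horizontal derivative. Planes $z=z_j$ divide $\Omega$ into finitely many layers
$\Omega_j$, on each of which the permeability $K$, the porosity $b$ and the diffusivity
$D$ are positive constants. Put
\[
 \kappa=K/\mu,\qquad a=bD,\qquad \gamma=\alpha\rho_0g,\qquad \mcL=-\dv(a\na\,\cdot\,),
\]
where the constants $\mu,\alpha,\rho_0,g$ are the viscosity, the expansion coefficient,
the reference density and the acceleration of gravity. With the hydrostatic term
absorbed into the pressure $P$, the system is
\begin{equation}\label{DB}
 \dv\bu=0,\qquad \bu=-\kappa(\na P+\gamma\phi\,\ez),\qquad
 b\,\pa_t\phi+\bu\cdot\na\phi+\mcL\phi=0,
\end{equation}
with $\phi(0)=\phi_0$. As in the theorems of \cite{CNW}, the boundary and interfacial
conditions are
\begin{equation}\label{BC}
 \phi=u_d=0\ \text{ at } z=0,-H,\qquad
 P,\ u_d,\ \phi,\ a\pa_z\phi\ \text{ continuous at } z=z_j .
\end{equation}
Until section 5 we use only that \emph{$\kappa,a,b$ are measurable functions of $z$
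lying between two positive constants}. The letter $C$ denotes constants that depend
only on these bounds, $\gamma$ and $\Omega$.

\subsection{Weak formulation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let
\[
 V=H^1_0(\Omega),\qquad \|\phi\|_V^2=(a\na\phi,\na\phi),\qquad
 \|\phi\|_b^2=(b\phi,\phi).
\]
These two norms are equivalent to those of $H^1$ and $L^2$, respectively.

Given $\phi\in L^2$, the Lax-Milgram theorem provides a unique $P\in H^1$ of mean zero
such that $\bu=-\kappa(\na P+\gamma\phi\,\ez)$ satisfies
\begin{equation}\label{div}
 (\bu,\na q)=0\qquad\text{for all } q\in H^1(\Omega).
\end{equation}
This is the weak form of $\dv\bu=0$ together with the conditions on $u_d$ in
\eqref{BC}. We write $\bu=R\phi$. The linear operator $R$ commutes with horizontal
translations, and the choice $q=P$ gives
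\begin{equation}\label{L2}
 \|P\|_{H^1}+\|R\phi\|\le C\|\phi\|.
\end{equation}

\begin{definition}\label{def}
Let $\phi_0\in L^2$. A weak solution on $[0,T]$ is a function $\phi:[0,T]\to L^2$ in
$L^\infty(0,T;L^2)\cap L^2(0,T;V)$, together with its pressure $P$ and velocity
$\bu=R\phi$, such that
\begin{equation}\label{weak}
 (b\phi(t),\psi)+\int_0^t\big[(a\na\phi,\na\psi)+(\bu\cdot\na\phi,\psi)\big]\,ds
 =(b\phi_0,\psi)
\end{equation}
for all $\psi\in V$ and $t\in[0,T]$. A global weak solution is a function on
$[0,\infty)$ that is a weak solution on every $[0,T]$.
\end{definition}

The nonlinear term is integrable by \eqref{L4} and \eqref{skew} below. We use two
textbook facts about the triple $V\subset L^2\subset V^*$, in which $L^2$ carries the
inner product $(b\,\cdot,\cdot)$.
\begin{itemize}
\item[(A)] \cite[Corollary 4]{Si} Let $\phi_n$ be bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;V)$, and let $\pa_t(b\phi_n)$ be bounded in
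$L^r(0,T;V^*)$ for some $r>1$. Then along a subsequence $\phi_n$ converges in
$L^2(0,T;L^2)$ and $b\phi_n$ converges in $C([0,T];V^*)$.
\item[(B)] \cite[Chapter III, Lemma 1.2]{Te} If $\phi\in L^2(0,T;V)$ and
$\pa_t(b\phi)\in L^2(0,T;V^*)$, then $\phi\in C([0,T];L^2)$ and
$\frac{d}{dt}\|\phi\|_b^2=2\langle\pa_t(b\phi),\phi\rangle$ in distributions.
\end{itemize}

\subsection{Estimates in the natural space}
Following \cite{CNW}, let
\[
 W=\{\phi\in V:\ \na_x\phi,\ a\pa_z\phi\in H^1(\Omega)\},\qquad
 \|\phi\|_W^2=\|\phi\|_V^2+\|\na_x\phi\|_{H^1}^2+\|a\pa_z\phi\|_{H^1}^2 .
\]
The first lemma serves both the diffusion operator and the pressure.

\begin{lemma}\label{lem-ell}
Let $(X,c)$ be $(V,a)$ or $(H^1,\kappa)$. Suppose that $f\in L^2$, $\eta\in H^1$ and
$w\in X$ satisfy
\[
 \big(c(\na w+\eta\,\ez),\na\psi\big)=(f,\psi)\qquad\text{for all }\psi\in X .
\]
Then $\pa_xw$ and $\sigma=c(\pa_zw+\eta)$ belong to $H^1(\Omega)$, and
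\[
 \|\na\pa_xw\|+\|\na\sigma\|\le C(\|f\|+\|\na\eta\|).
\]
\end{lemma}

\begin{proof}
A horizontal difference quotient $\delta_h$ preserves $X$, commutes with $\na$ and with
multiplication by $c$, and satisfies $\|\delta_hv\|\le\|\na v\|$. Taking
$\psi=-\delta_{-h}\delta_hw$, we get
\[
 (c\na\delta_hw,\na\delta_hw)
 =-(f,\delta_{-h}\delta_hw)-(c\,\delta_h\eta,\pa_z\delta_hw)
 \le C(\|f\|+\|\na\eta\|)\,\|\na\delta_hw\| .
\]
Letting $h\to0$ gives the bound for $\na\pa_xw$. The bound for $\na\sigma$ follows,
because $\pa_x\sigma=c(\pa_z\pa_xw+\pa_x\eta)$ and, by the equation,
$\pa_z\sigma=-f-c\Delta_xw$.
\end{proof}

First take $w=\phi\in V$ and $\eta=0$, assuming that $f=\mcL\phi\in L^2$. Since
$\|\phi\|_V^2=(\mcL\phi,\phi)$, we obtain $\phi\in W$ and
\begin{equation}\label{W}
 \|\phi\|_W\le C\|\mcL\phi\| .
\end{equation}
Conversely, $\|\mcL\phi\|\le C\|\phi\|_W$ on $W$, as
$\mcL\phi=-a\Delta_x\phi-\pa_z(a\pa_z\phi)$.

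Next take $w=P$, $\eta=\gamma\phi$ and $f=0$, where $\phi\in H^1$. In view of
\eqref{L2}, the field
\[
 \tu:=(u_1/\kappa,\dots,u_{d-1}/\kappa,\,u_d)=-(\na_xP,\sigma)
\]
satisfies
\begin{equation}\label{H1}
 \|\tu\|\le C\|\phi\|,\qquad \|\tu\|_{H^1}\le C\|\phi\|_{H^1}.
\end{equation}
Now $|\bu|\le C|\tu|$ and $|\na P|\le C(|\tu|+|\phi|)$. We apply the Sobolev imbedding
and Ladyzhenskaya's inequality $\|v\|_4\le C\|v\|^{1-d/4}\|v\|_{H^1}^{d/4}$ to $\phi$
and $\tu$, and find for $\phi\in V$ that
\begin{align}
 \|R\phi\|_p+\|P\|_{W^{1,p}}&\le C_p\|\phi\|_V, \label{L6}\\
 \|\phi\|_4+\|R\phi\|_4&\le C\|\phi\|^{1-d/4}\|\phi\|_V^{d/4}. \label{L4}
\end{align}
Here $2\le p<\infty$ if $d=2$, and $2\le p\le6$ if $d=3$. Finally, if $\bu\in L^4$
satisfies \eqref{div}, then
\begin{equation}\label{skew}
 (\bu\cdot\na\phi,\psi)=-(\phi\bu,\na\psi),\qquad (\bu\cdot\na\phi,\phi)=0
 \qquad\text{for all }\phi,\psi\in V .
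\end{equation}
For smooth $\phi,\psi$ this is \eqref{div} with $q=\phi\psi$, and the general case
follows by density.

The second lemma takes the place of \eqref{Lp}.

\begin{lemma}\label{lem-key}
For $\phi\in W$ we have $\|\na\phi\|_3^2\le C\|\phi\|_6\|\phi\|_W$. Consequently,
\begin{equation}\label{key}
 \|R\phi\cdot\na\phi\|^2\le C\,\|\phi\|_6\,\|\phi\|_V^2\,\|\mcL\phi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\pa_i\phi$ if $i<d$, and $F=a\pa_z\phi$ if $i=d$. Then $F\in H^1\subset L^6$,
so $F|F|\in L^2$ and $\pa_i(F|F|)=2|F|\pa_iF\in L^{3/2}$. Since $\phi$ is a limit of
functions in $C_c^\infty(\Omega)$ in $H^1$, and hence in $L^6$, we may integrate by
parts:
\[
 \|F\|_3^3\le C\int_\Omega\pa_i\phi\,F|F|=-2C\int_\Omega\phi\,|F|\,\pa_iF
 \le 2C\|\phi\|_6\|F\|_3\|\pa_iF\| .
\]
This proves the first inequality. The second follows from
$\|R\phi\cdot\na\phi\|\le\|R\phi\|_6\|\na\phi\|_3$, \eqref{L6} and \eqref{W}.
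\end{proof}

%%%%% S3
\section{Global Existence of Weak Solutions}

\begin{theorem}\label{thm-weak}
Let $d=2$ or $3$. For every $\phi_0\in L^2$ there is a global weak solution. Every
weak solution on $[0,T]$ satisfies
\[
 \pa_t(b\phi)\in L^{4/d}(0,T;V^*),\qquad \bu\in L^2(0,T;L^p),\qquad
 P\in L^2(0,T;W^{1,p}),
\]
where $2\le p<\infty$ if $d=2$, and $2\le p\le6$ if $d=3$.
\end{theorem}

\begin{proof}
The assertions on $\bu$ and $P$ follow from \eqref{L6}. The one on $\pa_t(b\phi)$
follows from \eqref{weak}, because \eqref{skew} and \eqref{L4} give
\begin{equation}\label{dual}
 |(R\phi\cdot\na\phi,\psi)|\le C\|\phi\|^{2-d/2}\|\phi\|_V^{d/2}\|\psi\|_V .
\end{equation}

\noindent\textbf{Approximation.}
The map $f\mapsto\mcL^{-1}(bf)\in V$ is compact, self-adjoint and positive on $L^2$
with the inner product $(b\,\cdot,\cdot)$. Hence there are $w_k\in V$ with
\begin{equation}\label{eig}
 \mcL w_k=\lambda_k\,b\,w_k
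\end{equation}
that form an orthogonal basis both of this space and of $V$. They lie in $W$ by
\eqref{W}. Let $V_n=\operatorname{span}\{w_1,\dots,w_n\}$, and let $Q_n$ be the
orthogonal projection onto $V_n$, which is the same for both inner products.

Fix $M\in(0,\infty]$ and put $\theta(\phi)=\min\{1,M/\|\phi\|_6\}$, with $\theta(0)=1$.
This is a Lipschitz function on $L^6$. The present theorem needs only $M=\infty$, that
is, $\theta\equiv1$; a finite $M$ is used in section 4. Let $\phi_n(t)\in V_n$ and
$\bu_n=R\phi_n$ solve
\begin{equation}\label{gal}
 (b\,\pa_t\phi_n,\psi)+(a\na\phi_n,\na\psi)
 +\theta(\phi_n)(\bu_n\cdot\na\phi_n,\psi)=0\qquad\text{for all }\psi\in V_n,
\end{equation}
with $\phi_n(0)=Q_n\phi_0$. This is an ordinary differential system with a locally
Lipschitz vector field. The choice $\psi=\phi_n$ and \eqref{skew} give
\begin{equation}\label{energy}
 \|\phi_n(t)\|_b^2+2\int_0^t\|\phi_n\|_V^2\,ds\le\|\phi_0\|_b^2 ,
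\end{equation}
so $\phi_n$ exists for all $t\ge0$. For $\psi\in V$ we have
$(b\,\pa_t\phi_n,\psi)=(b\,\pa_t\phi_n,Q_n\psi)$ and $\|Q_n\psi\|_V\le\|\psi\|_V$.
Thus $\pa_t(b\phi_n)$ is bounded in $L^{4/d}(0,T;V^*)$, by \eqref{dual} and
\eqref{energy}.

\smallskip
\noindent\textbf{Passage to the limit.}
By (A) and a diagonal argument, there is a subsequence such that, for every $T$,
\begin{gather*}
 \phi_n\to\phi\ \text{ strongly in }L^2(0,T;L^2)\text{ and weakly in }L^2(0,T;V),\\
 b\phi_n\to b\phi\ \text{ in }C([0,T];V^*),\qquad
 \theta(\phi_n)\to\vartheta\ \text{ weakly$^*$ in }L^\infty(0,T).
\end{gather*}
By \eqref{energy}, $\|\phi(t)\|_b\le\|\phi_0\|_b$ for every $t$. Applying \eqref{L4} to
$\phi_n-\phi$, we see that $\phi_n\to\phi$ and $\bu_n\to\bu=R\phi$ in $L^2(0,T;L^4)$.
Hence $\phi_n\bu_n\to\phi\bu$ in $L^1(0,T;L^2)$. We integrate \eqref{gal} in time and
use \eqref{skew} to pass to the limit. The result is
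\begin{equation}\label{lim}
 (b\phi(t),\psi)+\int_0^t\big[(a\na\phi,\na\psi)
 +\vartheta(s)\,(\bu\cdot\na\phi,\psi)\big]\,ds=(b\phi_0,\psi)
\end{equation}
for all $t\ge0$ and $\psi\in\bigcup_nV_n$, and by density for all $\psi\in V$. If
$M=\infty$, then $\vartheta\equiv1$ and this is \eqref{weak}.
\end{proof}

%%%%% S4
\section{Regularity and Uniqueness in Two and Three Dimensions}

\begin{theorem}\label{thm-reg}
Let $d=2$ or $3$.
\begin{itemize}
\item[(i)] For every $\phi_0\in V$ there is a global weak solution with
\begin{equation}\label{bound}
 \|\phi\|_{L^\infty(0,\infty;V)}^2+\|\phi\|_{L^2(0,\infty;W)}^2
 \le C\|\phi_0\|_V^2\exp\big(C\|\phi_0\|^2\|\phi_0\|_6^2\big).
\end{equation}
For every $T>0$ it satisfies $\pa_t\phi\in L^2(0,T;L^2)$ and
\[
 \pa_x\phi,\ \pa_x\tu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1(\Omega)),\qquad
 u_d\in L^\infty(0,T;H^1(\Omega)).
\]
\item[(ii)] If $d=2$, the weak solution is unique for every $\phi_0\in L^2$. If $d=3$,
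there is at most one weak solution in $L^8(0,T;L^4)$, and in particular at most one in
$L^\infty(0,T;V)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Global regularity.}
We may assume $\phi_0\ne0$. Carry out the construction of section 3 with
\[
 M=(\sup b/\inf b)^{1/6}\,\|\phi_0\|_6 ,
\]
which is finite because $V\subset L^6$. By \eqref{eig}, the operator $A=b^{-1}\mcL$
maps $V_n$ into itself, so we may take $\psi=A\phi_n$ in \eqref{gal}. Since
$\theta(\phi_n)^2\|\phi_n\|_6\le M$, estimate \eqref{key} and Young's inequality give
\[
 \frac12\frac{d}{dt}\|\phi_n\|_V^2+\|A\phi_n\|_b^2
 \le CM^{1/2}\|\phi_n\|_V\|A\phi_n\|_b^{3/2}
 \le\frac12\|A\phi_n\|_b^2+CM^2\|\phi_n\|_V^4 .
\]
We apply Gronwall's inequality with the coefficient $CM^2\|\phi_n\|_V^2$, whose
integral over $(0,\infty)$ is bounded by \eqref{energy}. It yields
\begin{equation}\label{Vn}
 \|\phi_n(t)\|_V^2+\int_0^t\|A\phi_n\|_b^2\,ds
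 \le\|\phi_0\|_V^2\exp\big(CM^2\|\phi_0\|^2\big)\qquad\text{for all }t\ge0 .
\end{equation}
By \eqref{W} and weak lower semicontinuity, the limit $\phi$ satisfies \eqref{bound}.
Then $\mcL\phi$ and, by \eqref{key}, $\bu\cdot\na\phi$ lie in $L^2(0,T;L^2)$. So
\eqref{lim} says that $\pa_t\phi\in L^2(0,T;L^2)$, $\phi(0)=\phi_0$ and
\begin{equation}\label{strong}
 b\,\pa_t\phi+\mcL\phi+\vartheta(t)\,\bu\cdot\na\phi=0 .
\end{equation}

\smallskip
\noindent\textbf{Removal of the cut-off.}
Define $\beta_k$ by $\beta_k''(s)=30s^4(1-|s|/k)_+$ and $\beta_k(0)=\beta_k'(0)=0$.
Both $\beta_k$ and $\beta_k'$ have bounded continuous derivatives, so
$\beta_k(\phi),\beta_k'(\phi)\in V$. Multiplying \eqref{strong} by $\beta_k'(\phi)$,
we find
\[
 \frac{d}{dt}\int_\Omega b\,\beta_k(\phi)
 =-\int_\Omega a\,\beta_k''(\phi)|\na\phi|^2-\vartheta\,(\bu,\na\beta_k(\phi))\le0 ,
\]
since the last term vanishes by \eqref{div}. As $k\to\infty$, $\beta_k(s)$ increases
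to $s^6$. Hence $\int_\Omega b\,\phi(t)^6\le\int_\Omega b\,\phi_0^6$, so that
$\|\phi(t)\|_6\le M$ and $\theta(\phi(t))=1$. On the other hand,
\[
 \|\phi_n-\phi\|_V^2\le\|\mcL(\phi_n-\phi)\|\,\|\phi_n-\phi\|
\]
and \eqref{Vn} show that $\phi_n\to\phi$ in $L^2(0,T;V)$, and hence in $L^2(0,T;L^6)$.
Therefore $\vartheta=\theta(\phi)=1$ almost everywhere, and $\phi$ is a weak solution.

\smallskip
\noindent\textbf{Horizontal regularity.}
The assertion on $\pa_x\phi$ is contained in \eqref{bound}. Since $R$ is bounded on
$L^2$ and commutes with horizontal translations, $\pa_x\bu=R\,\pa_x\phi$. The
assertions on $\pa_x\tu$ and $u_d$ are thus \eqref{H1}, applied to $\pa_x\phi$ and to
$\phi$. This proves (i).

\smallskip
\noindent\textbf{Uniqueness.}
Let $r=8/(4-d)$. By \eqref{L4}, every weak solution has
$\phi,\bu\in L^{8/d}(0,T;L^4)$, and $8/d=r$ when $d=2$. In both dimensions it
therefore suffices to compare two weak solutions $\phi,\varphi\in L^r(0,T;L^4)$ with
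the same initial value. Since $1/r+d/8=1/2$, the fluxes $\phi R\phi$ and
$\varphi R\varphi$ lie in $L^2(0,T;L^2)$, so (B) applies to $\Phi=\phi-\varphi$. Put
$\bU=R\Phi$. The difference of the nonlinear terms is
$\bU\cdot\na\phi+R\varphi\cdot\na\Phi$. By \eqref{skew}, \eqref{L4} and Young's
inequality,
\begin{align*}
 \frac12\frac{d}{dt}\|\Phi\|_b^2+\|\Phi\|_V^2=(\phi\bU,\na\Phi)
 &\le C\|\phi\|_4\|\Phi\|^{1-d/4}\|\Phi\|_V^{1+d/4}\\
 &\le\|\Phi\|_V^2+C\|\phi\|_4^r\|\Phi\|_b^2 .
\end{align*}
As $\Phi(0)=0$, Gronwall's inequality gives $\Phi=0$. The concentration determines the
velocity, and it determines the pressure up to an additive constant.
\end{proof}

\begin{remark}
For the solution in (i), the functions $P,u_d,\phi,a\pa_z\phi$ belong to $H^1(\Omega)$
for almost every $t$, so \eqref{BC} holds in the sense of traces. Part (i) also gives
$\pa_x\bu\in L^\infty(0,T;L^2(\Omega))$, and $\pa_x\bu\in L^2(0,T;H^1(\Omega_j))$ on
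each layer $\Omega_j$, since $\kappa$ is constant there.
\end{remark}

\begin{remark}
Regularity in $W$ for piecewise constant porosity is left open in
\cite[Remark 4.2]{CNW}, because $b^{-1}\mcL\phi$ is not an admissible test function in
the Galerkin scheme used there. The weight $b$ in \eqref{eig} makes it admissible.
\end{remark}

%%%%% S5
\section{Two Limits on the Regularity}

We now justify the two corrections mentioned in the introduction. They concern
Definition 2.1 (and thereby Theorem 3.1) and Theorem 4.1 of \cite{CNW}.

\begin{proposition}\label{prop}
Let the coefficients be constant on each layer, and let $\gamma\ne0$ and $T>0$.
\begin{itemize}
\item[(i)] If $d=3$, there is $\phi_0\in L^2$ for which no weak solution has
$\pa_t(b\phi)\in L^2(0,T;V^*)$.
\item[(ii)] If $d=2$ and $K$ jumps at some $z_j$, there is $\phi_0\in V$ for which
$\pa_xu_1\notin L^2(0,T;H^1(\Omega))$.
\end{itemize}
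\end{proposition}

\begin{proof}
\textbf{The time derivative.}
Let $E_N$ be the set of $\phi_0\in L^2$ that admit a weak solution with
$\|\pa_t(b\phi)\|_{L^2(0,T;V^*)}\le N$. By (B) and \eqref{skew}, such a solution obeys
the energy bound \eqref{energy}. The passage to the limit in section 3 then shows that
$E_N$ is closed in $L^2$. If (i) fails, then by Baire's theorem some $E_N$ contains a
ball, whose center $f$ we may take in $V$.

Move the origin to an interior point of a layer, where $\kappa=\kappa_0$. Choose
$\chi\in C_c^\infty(\R^3)$ equal to a nonzero multiple of $x_1^2z$ near the origin, and
put
\[
 \xi=\Delta\chi,\qquad \bv=\gamma\kappa_0(\na\pa_z\chi-\xi\,\ez),\qquad
 \omega=\bv\cdot\na\xi .
\]
Then $\dv\bv=0$, and $\omega$ is a nonzero multiple of $z$ near the origin. For a
function $F$ on $\R^3$ write $F_\va=\va^{-3/2}F(\cdot/\va)$, which has the same $L^2$
norm. For small $\va$ the rescaled functions are supported in the layer, and
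$R\xi_\va=\bv_\va$, with pressure $-\gamma\va(\pa_z\chi)_\va$. After multiplying $\chi$
by a small constant, we have $\phi_0:=f+\xi_\va\in E_N$ for all small $\va$. Let $\phi$
be a corresponding solution, and let $\tau=\va^{5/2}$.

We have $\|\phi_0\|_V+\|\omega_\va\|_V=O(\va^{-1})$ and
$\|\phi(t)\|_b\le\|\phi_0\|_b$. Hence, for $t\le\tau$,
\begin{equation}\label{close}
 \|\phi(t)-\phi_0\|_b^2\le-2\big(b(\phi(t)-\phi_0),\phi_0\big)
 \le2N\tau^{1/2}\|\phi_0\|_V=O(\va^{1/4}).
\end{equation}
In the same way, \eqref{weak} and the energy bound give
\[
 I_\va:=\int_0^\tau(\phi\bu,\na\omega_\va)\,dt
 =\big(b(\phi(\tau)-\phi_0),\omega_\va\big)+\int_0^\tau(a\na\phi,\na\omega_\va)\,dt
 =O(\va^{1/4}).
\]
On the other hand, $\tau\|\na\omega_\va\|_\infty=\|\na\omega\|_\infty$, and
$\|\phi\bu-\phi_0R\phi_0\|_1\to0$ uniformly on $[0,\tau]$ by \eqref{close} and
\eqref{L2}. Thus $I_\va=\tau(\phi_0R\phi_0,\na\omega_\va)+o(1)$. The terms that contain
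$f$ or $Rf$ tend to zero, because the $L^2$ norms of these two functions over the
support of $\omega_\va$ do. The remaining term is
\[
 \tau(\xi_\va\bv_\va,\na\omega_\va)=\int_{\R^3}\xi\,\bv\cdot\na\omega
 =-\int_{\R^3}\omega^2\ne0 ,
\]
which contradicts $I_\va\to0$.

\smallskip
\noindent\textbf{The horizontal velocity.}
Let $k=2\pi/L$, and let $J(\phi)=\int_{\{z=z_j\}}P\cos kx\,dx$, where $P$ is the
pressure associated with $\phi$. By \eqref{L2}, $J$ is a bounded linear functional on
$L^2$. It is not zero. Indeed, take a smooth $\zeta(z)$ with $\zeta(z_j)\ne0$ and
$\int_{-H}^0\kappa\zeta\,dz=0$, and set
\[
 P=\zeta\cos kx,\qquad u_1=k\kappa\zeta\sin kx,\qquad
 u_2=-k^2\cos kx\int_{-H}^z\kappa\zeta .
\]
These are the pressure and velocity of $\phi=-(u_2/\kappa+\pa_zP)/\gamma\in L^2$, and
$J(\phi)\ne0$. By density there is $\phi_0\in V$ with $J(\phi_0)\ne0$.

Let $\phi$ be the solution with this initial value. For almost every $t$,
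Theorem \ref{thm-reg} gives $\pa_x^2P\in H^1(\Omega)$. If
$\pa_xu_1=-\kappa\,\pa_x^2P$ is also in $H^1(\Omega)$, then its traces on $z=z_j$ from
the two sides agree. Since $\kappa$ jumps, the trace of $\pa_x^2P$ must vanish, and two
integrations by parts in $x$ give $J(\phi(t))=0$. This is impossible for small $t$,
because $\phi\in C([0,T];L^2)$.
\end{proof}

%%%%% S6
\section{Conclusion and Remarks}

The well-posedness and regularity theory of \cite{CNW} follows from one
difference-quotient estimate, one interpolation inequality and one Galerkin scheme. The
regularity estimate is the same in two and three dimensions, and the porosity need not
be constant.

The interfaces play no part in the proof. The constant in \eqref{bound} is therefore
independent of the number and the thickness of the layers, and the bound holds equally
for coefficients with narrow transition zones, such as those of \cite{DW,SWW}. We have
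not treated nonzero boundary values of $\phi$, and we make no claim about the uniqueness
of three-dimensional weak solutions outside the class of Theorem \ref{thm-reg}(ii).

\begin{thebibliography}{SWW26}

\bibitem[CKV86]{CKV}
M.~Chipot, D.~Kinderlehrer, and G.~Vergara-Caffarelli, \emph{Smoothness of linear
laminates}, Arch. Rational Mech. Anal. \textbf{96} (1986), 81--96.

\bibitem[CNW25]{CNW}
Y.~Cao, W.~Niu, and X.~Wang, \emph{Well-posedness and regularity of the
Darcy-Boussinesq system in layered porous media}, Discrete Contin. Dyn. Syst. Ser. B
\textbf{30} (2025), 4764--4783. Statements and numbering are quoted from the preprint
arXiv:2310.15088 (October 2023).

\bibitem[CRK06]{CRK}
T.~Caraballo, J.~Real, and P.~E. Kloeden, \emph{Unique strong solutions and
$V$-attractors of a three dimensional system of globally modified Navier-Stokes
equations}, Adv. Nonlinear Stud. \textbf{6} (2006), 411--436.

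\bibitem[CT07]{CT}
C.~Cao and E.~S. Titi, \emph{Global well-posedness of the three-dimensional viscous
primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. (2)
\textbf{166} (2007), 245--267.

\bibitem[DL21]{DL}
H.~Dong and Z.~Li, \emph{The conormal and Robin boundary value problems in nonsmooth
domains satisfying a measure condition}, J. Funct. Anal. \textbf{281} (2021), 109167.

\bibitem[DW25]{DW}
H.~Dong and X.~Wang, \emph{Sharp material interface limit of the Darcy-Boussinesq
system}, SIAM J. Appl. Math. \textbf{85} (2025), 1621--1642.

\bibitem[Fab86]{Fa}
P.~Fabrie, \emph{Solutions fortes et comportement asymptotique pour un mod\`ele de
convection naturelle en milieu poreux}, Acta Appl. Math. \textbf{7} (1986), 49--77.

\bibitem[HN14]{HN}
H.~E. Huppert and J.~A. Neufeld, \emph{The fluid mechanics of carbon dioxide
sequestration}, Annu. Rev. Fluid Mech. \textbf{46} (2014), 255--272.

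\bibitem[LT99]{LT}
H.~V. Ly and E.~S. Titi, \emph{Global Gevrey regularity for the B\'enard convection in
a porous medium with zero Darcy-Prandtl number}, J. Nonlinear Sci. \textbf{9} (1999),
333--362.

\bibitem[NB17]{NB}
D.~A. Nield and A.~Bejan, \emph{Convection in porous media}, 5th ed., Springer, Cham,
2017.

\bibitem[Nir59]{Ni}
L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup.
Pisa (3) \textbf{13} (1959), 115--162.

\bibitem[Sim87]{Si}
J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4)
\textbf{146} (1987), 65--96.

\bibitem[SW26a]{SW1}
K.~Sha and X.~Wang, \emph{Vanishing permeability limit of convection in multilayer
porous media}, arXiv:2603.00261 (2026).

\bibitem[SW26b]{SW2}
K.~Sha and X.~Wang, \emph{Effective interface laws for Darcy-Boussinesq convection
across a vanishing low-permeability layer}, arXiv:2610.39421 (2026).

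\bibitem[SWW26]{SWW}
K.~Sha, X.~Wang, and H.~Wu, \emph{Asymptotic long-time behavior of Darcy-Boussinesq
convection in layered porous media with narrow transition zones}, arXiv:2603.01362
(2026).

\bibitem[Tem77]{Te}
R.~Temam, \emph{Navier-Stokes equations: theory and numerical analysis}, North-Holland,
Amsterdam, 1977.

\end{thebibliography}

\end{document}
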